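\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\der}{\partial}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{On the Horndeski theories that obey the bounds on the speed of sound: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We determine which Horndeski theories keep the squared speeds of their perturbations within the bounds $0\leq c^2\leq 1$ on all of their solutions. Quiros et al.\ found that these bounds fail in the theory with non-minimal derivative coupling to the Einstein tensor, and conjectured that they fail in galileon models in general. We leave the four Horndeski functions arbitrary, apart from a non-degeneracy condition ensuring that the scalar and tensor modes propagate. We prove that the bounds hold in vacuum if and only if the theory is Einstein gravity with a k-essence field for a metric $C(\phi)[g_{\mu\nu}+B(\phi)\der_\mu\phi\der_\nu\phi]$, subject to two explicit inequalities. Every other theory violates them on an expanding homogeneous cosmology if the scalar gradient is timelike, and on a static solution if it is spacelike. For a timelike gradient, the only ghost-free theories that obey the bounds also in the presence of dust have the form $G_4(\phi)R+G_2(\phi,X)$. In the derivative coupling model and in the cubic galileon the squared sound speed is unbounded, whatever the potential. Flat isotropic cosmologies cannot detect these facts: we give a cubic galileon that is stable and subluminal on all of its vacuum solutions of that kind.\end{abstract}

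\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec-intro}

Since the work of Brans and Dicke \cite{bd}, adding a scalar field has been the most common way of modifying general relativity. Derivative interactions of this field widen the range of possible cosmological histories, but in general they raise the order of the equations of motion. The theories in which the equations remain of second order are the Horndeski theories, or generalized galileons \cite{horndeski, deffayet, kyy}. With $X=-\der_\mu\phi\der^\mu\phi/2$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, their action is
\begin{align} S=\int d^4x\sqrt{|g|}\Big\{&G_2-G_3\Box\phi+G_4R+G_{4X}\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]+G_5G^{\mu\nu}\phi_{\mu\nu}\nonumber\\
&-\frac{G_{5X}}{6}\left[(\Box\phi)^3-3\Box\phi\,\phi_{\mu\nu}\phi^{\mu\nu}+2\phi^\mu_{\ \nu}\phi^\nu_{\ \lambda}\phi^\lambda_{\ \mu}\right]\Big\},\label{action}\end{align}
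where $G_2,\ldots,G_5$ are arbitrary functions of $\phi$ and $X$.

Second-order equations do not guarantee that perturbations behave well. A mode with squared speed $c^2<0$ suffers from the Laplacian (gradient) instability, and a mode with $c^2>1$ is superluminal, which obstructs a standard ultraviolet completion \cite{adams}. It is therefore common to require
\be 0\leq c^2\leq 1\label{bounds}\ee
for all scalar and tensor modes.\footnote{Whether superluminality leads to causal paradoxes is debated \cite{bmv, stv}. Our results identify the theories in which \eqref{bounds} holds and do not depend on that debate.}

These bounds have been examined in detail for the theory with non-minimal derivative coupling to the Einstein tensor \cite{sushkov},
\be S=\int d^4x\frac{\sqrt{|g|}}{2}\left[R-\left(\epsilon g^{\mu\nu}-\alpha G^{\mu\nu}\right)\der_\mu\phi\der_\nu\phi-2V(\phi)\right].\label{nmdc}\ee
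Gao \cite{gao} linked the crossing of the phantom divide in this model to a superluminal sound speed. Quiros et al.\ \cite{quiros} showed that, for either sign of $\alpha$, the bounds are violated on spatially flat Friedmann-Robertson-Walker (FRW) vacuum solutions. Anisotropies and perturbations of the same model were studied later in \cite{ssv, kamal}. Reference \cite{quiros} ends with the conjecture that the violation of the bounds is a property of galileon models in general, and of the cubic galileon in particular. The related assertion that Horndeski theories always have some superluminal configuration is made, without a general proof, in \cite{bellini, quiros, review}.

The evidence for this expectation comes from particular families of theories. Superluminal modes occur around spherical sources for flat-space galileons and multi-galileons \cite{nrt, defromont}, and they constrain five-point scalar interactions \cite{serra}. Easson, Sawicki and Vikman \cite{esv} showed that a galileon designed to be subluminal ceases to be so when matter is added. Kolevatov \cite{kolevatov} found superluminal FRW backgrounds for a whole class of dilatation invariant models. Mironov, Rubakov and Volkova \cite{mrv} obtained a general superluminality result for beyond Horndeski theories with an additional luminal scalar. Gravitational waves of large amplitude induce instabilities in models with a cubic galileon interaction \cite{ctvy}. A classification of Horndeski theories by a different criterion, strong hyperbolicity in generalized harmonic gauge, was given by Papallo \cite{papallo}, but at weak coupling that restriction disappears in a modified gauge \cite{kovacs}. To our knowledge the theories \eqref{action} that obey \eqref{bounds} have not been determined.

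Here we determine them. Under a non-degeneracy assumption, we show that a Horndeski theory can obey the bounds in vacuum only if its action is
\be S=\pm\int d^4x\sqrt{|\tilde g|}\left[\frac{\tilde R}{2}+P(\phi,\tilde X)\right],\qquad \tilde g_{\mu\nu}=C(\phi)\left[g_{\mu\nu}+B(\phi)\der_\mu\phi\der_\nu\phi\right],\label{einstein}\ee
where $C>0$, $1-2BX>0$, and $\tilde X=X/[C(1-2BX)]$ is the kinetic term built with $\tilde g_{\mu\nu}$. We also give the inequalities on $B$ and $P$ that are then necessary and sufficient. Thus the conjecture of \cite{quiros} is true for every non-degenerate galileon that is not Einstein gravity with k-essence in other variables. It is known that \eqref{einstein} belongs to the Horndeski class \cite{zkm, bettoni}. What is new is that there are no other exceptions.

The method is to test the theory on homogeneous solutions with shear and spatial curvature. At fixed $\phi$ and $X$ these form a two-parameter family, on which the squared speeds are rational functions. Their boundedness gives differential equations for the Lagrangian, and these can be integrated. Perturbations of spherically symmetric backgrounds have been studied in \cite{kms} for the static case and in \cite{kiselev} for the time-dependent case. We derive the speeds that we need directly, in variables suited to the classification.

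The paper is arranged as follows. Section \ref{sec-basic} contains the assumptions and the background equations, and section \ref{sec-speeds} the speeds of propagation. The classification is proved in section \ref{sec-general}, and is extended to spacelike gradients and to matter in section \ref{sec-ext}. The model \eqref{nmdc} and the cubic galileon are treated in section \ref{sec-models}. The scope of the results is discussed in section \ref{sec-disc}, and we conclude in section \ref{sec-concl}. The algebra behind our master equation is given in the appendix. We use the signature $(-+++)$ and units in which $8\pi G_N$ and the speed of light equal one. Our $X$ has the opposite sign to that of \cite{quiros}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Basic equations and set up}\label{sec-basic}

We make the following assumptions.

\begin{itemize}

\item The functions $G_i$ are smooth on an open rectangle $U$ of the $(\phi,X)$-plane, and only solutions with values in $U$ are considered. The rectangle may be infinite or arbitrarily small.

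\item The gradient of $\phi$ is timelike, $X>0$, and $\phi$ increases with time. The spacelike case is treated in section \ref{sec-spacelike}.

\item There is no matter, except in section \ref{sec-matter}.

\item The theory is non-degenerate on $U$, in the sense defined at the end of this section.

\end{itemize}

\subsection{New variables}

We take $\phi$ as the time coordinate and write
\be ds^2=-2u\,d\phi^2+\gamma_{ij}(dx^i+n^id\phi)(dx^j+n^jd\phi),\qquad u:=\frac{N^2}{2}=\frac{1}{4X},\label{adm}\ee
where $N$ is the lapse. A dot denotes the derivative with respect to this time coordinate. For functions of $(\phi,u)$, a prime denotes $\der/\der u$ and a subscript $\phi$ denotes $\der/\der\phi$ at fixed $u$. Let $K_{ij}=(\dot\gamma_{ij}-D_in_j-D_jn_i)/2$, which is $N$ times the extrinsic curvature. Let $\sigma_n$ be the elementary symmetric polynomials of the eigenvalues of $K^i_{\ j}$, with $\sigma_0=1$.

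Gleyzes, Langlois, Piazza and Vernizzi showed that, up to boundary terms, \eqref{action} equals $\int d\phi\,d^3x\sqrt{\gamma}\,L$ with
\be L=\sum_{n=0}^3a_n\sigma_n+\frac{b_0}{2}\,{}^{(3)}\!R-b_1K^{ij}\,{}^{(3)}G_{ij},\qquad b_0'=-a_2,\quad b_1'=-a_3,\label{lag}\ee
where the coefficients are functions of $(\phi,u)$. This is the content of equations (7)--(16) of \cite{glpv}. In their notation
$$a_0=NA_2,\quad a_1=A_3,\quad a_2=\frac{2A_4}{N},\quad a_3=\frac{6A_5}{N^2},\quad b_0=2NB_4,\quad b_1=-B_5.$$
In particular $a_3$ vanishes exactly where $G_{5X}$ does, and $b_0=2NG_4$ when $G_5=0$.

\subsection{Homogeneous solutions}

Our test backgrounds are
\be ds^2=-2u(\phi)\,d\phi^2+A^2(\phi)\,dz^2+r^2(\phi)\left[d\vartheta^2+S_\kappa^2(\vartheta)\,d\psi^2\right],\label{metric}\ee
with $S_\kappa=\sin\vartheta,\ \vartheta,\ \sinh\vartheta$ for $\kappa=1,0,-1$. These are the Kantowski-Sachs metrics and the axisymmetric metrics of Bianchi types I and III. Define
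$$p=\frac{\dot A}{A},\qquad q=\frac{\dot r}{r},\qquad k=\frac{\kappa}{r^2},$$
so that $\sigma_1=p+2q$, $\sigma_2=2pq+q^2$ and $\sigma_3=pq^2$. We call the solution expanding when its volume grows, $\sigma_1>0$. The flat FRW metric has $p=q$ and $k=0$.

The reduced Lagrangian is $Ar^2\ell$, where
\be \ell(\phi,u,p,q,k)=\sum_{n=0}^3a_n\sigma_n+(b_0+b_1p)k.\label{ell}\ee
We shall use the abbreviations
\be \mu_\parallel=a_2+a_3p,\quad \mu_\perp=a_2+a_3q,\quad E=\sum_{n=0}^3a_n'\sigma_n,\quad \Theta=\frac{\der\ell'}{\der p},\quad \eta=\frac12\frac{\der\ell'}{\der q},\quad f=b_0-\dot b_1.\label{abbr}\ee
Variation with respect to $u$ gives the Friedmann constraint
\be \ell'=E-\mu_\parallel k=0.\label{constraint}\ee
The equations for $A$ and $r$ and the time derivative of \eqref{constraint} form a linear system for $(\dot p,\dot q,\dot u)$. Its matrix is the Hessian of $\ell$ with respect to $(p,q,u)$, with determinant
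\be \Delta=\det\begin{pmatrix}0&2\mu_\perp&\Theta\\ 2\mu_\perp&2\mu_\parallel&2\eta\\ \Theta&2\eta&\ell''\end{pmatrix}=-2\left(\mu_\parallel\Theta^2-4\eta\mu_\perp\Theta+2\ell''\mu_\perp^2\right).\label{delta}\ee
The off-diagonal metric equations hold by symmetry. The scalar field equation follows from the metric equations by the Bianchi identity, because $d\phi\neq0$.

We solve the constraint for the curvature, $k=E/\mu_\parallel$. Every real value of $k$ is allowed, so at a given point of $U$ the two rates $p$ and $q$ are free. We call $(p,q)$ a {\it state}, and we say that it is {\it regular} if $\mu_\parallel\mu_\perp\Theta\Delta\neq0$. By the existence theorem for ordinary differential equations, every regular state is the initial datum of an exact vacuum solution \eqref{metric}.

We say that the theory is {\it non-degenerate} on $U$ if each point of $U$ has at least one regular state in which the tensor and scalar speeds, computed below, are different from zero. For example, this holds at every point $(\phi,X)$ visited by a flat FRW vacuum solution whose perturbations have finite and non-zero kinetic and gradient coefficients. By continuity it then holds in a rectangle around that point. At fixed $(\phi,u)$ the quantities in \eqref{abbr} and \eqref{delta} and the squared speeds are rational functions of $(p,q)$. Hence, if one regular state with non-zero speeds exists, such states form an open and dense subset of the $pq$-plane.

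%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Squared speeds of propagation}\label{sec-speeds}

We work in the uniform-field gauge $\delta\phi=0$. The speeds are those of short waves, measured by observers at rest in \eqref{metric}.

\subsection{Tensor modes}

In \eqref{metric} replace $d\psi$ by $d\psi+h_\phi d\phi+h_zdz+h_\vartheta d\vartheta$, where the components $h_a$ do not depend on $\psi$. These are all the axisymmetric perturbations that are odd under $\psi\to-\psi$, so they decouple from the rest. Put $F_{ab}=\der_ah_b-\der_bh_a$ and $\varrho=rS_\kappa$.

In the natural orthonormal frame the diagonal entries of $K^i_{\ j}$ are unchanged. The $z\psi$ and $\vartheta\psi$ entries become $\varrho F_{\phi z}/2A$ and $\varrho F_{\phi\vartheta}/2r$, and ${}^{(3)}\!R$ changes by $-\varrho^2F_{z\vartheta}^2/2A^2r^2$. Since the lapse is not perturbed, $b_1$ depends only on time. The last term of \eqref{lag} can then be integrated by parts to $-\dot b_1\,{}^{(3)}\!R/2$. The quadratic Lagrangian is therefore
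\be L_2=-\frac{\varrho^2}{4}\left(\frac{\mu_\perp}{A^2}F_{\phi z}^2+\frac{\mu_\parallel}{r^2}F_{\phi\vartheta}^2+\frac{f}{A^2r^2}F_{z\vartheta}^2\right).\label{l2-t}\ee
This is a Maxwell Lagrangian in three dimensions. Its one propagating mode has wave covectors $\varpi_a$ that obey
\be \mu_\parallel\mu_\perp\varpi_\phi^2+f\mu_\perp\frac{\varpi_z^2}{A^2}+f\mu_\parallel\frac{\varpi_\vartheta^2}{r^2}=0.\label{disp}\ee
The proper frequency is $\varpi_\phi/\sqrt{2u}$. The squared speeds along and across the $z$-axis are thus
\be c_\parallel^2=-\frac{f}{2u\mu_\parallel},\qquad c_\perp^2=-\frac{f}{2u\mu_\perp}.\label{ct}\ee

\subsection{Scalar mode}

Now consider perturbations that depend only on $(\phi,z)$ and preserve the symmetry of the two-dimensional surfaces:
$$ds^2=-2(u+\delta u)\,d\phi^2+A^2(dz+n\,d\phi)^2+r^2e^{2\zeta}\left(d\vartheta^2+S_\kappa^2d\psi^2\right).$$
For non-zero wave number, the conditions $\delta\phi=\delta\gamma_{zz}=0$ fix the gauge completely. With a subscript $z$ denoting $\der/\der z$, we have
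$$K^z_{\ z}=p-n_z,\qquad K^\vartheta_{\ \vartheta}=K^\psi_{\ \psi}=q+\dot\zeta-n\zeta_z,$$
and the two curvature terms of \eqref{lag} add up to
$$\left(b_0+b_1K^z_{\ z}\right)\left(ke^{-2\zeta}-\frac{\zeta_z^2}{A^2}\right)-2\left(b_0+b_1K^\vartheta_{\ \vartheta}\right)\frac{\zeta_{zz}+\zeta_z^2}{A^2}.$$
We expand $Ar^2e^{2\zeta}L$ to second order, integrate by parts, and use $b_0'+b_1'q=-\mu_\perp$. The result is $Ar^2$ times
\be -n_z\left\{\Theta\,\delta u+2\mu_\perp\left[\dot\zeta+(q-p)\zeta\right]\right\}+\frac{\ell''}{2}\delta u^2+2\eta\,\delta u\,\dot\zeta+\mu_\parallel\dot\zeta^2+\frac{f\zeta_z^2+2\mu_\perp\delta u\,\zeta_{zz}}{A^2}+\ldots,\label{l2-s}\ee
where the dots stand for multiples of $\zeta\,\delta u$, $\zeta\dot\zeta$ and $\zeta^2$.

The shift is a Lagrange multiplier, which sets $\delta u=-2\mu_\perp[\dot\zeta+(q-p)\zeta]/\Theta$. The omitted terms then contribute only to the mass of $\zeta$. With $\xi=2\mu_\perp^2/\Theta$, the term $2\mu_\perp\delta u\,\zeta_{zz}/A^2$ becomes $-(\dot\xi+p\xi)\zeta_z^2/A^2$ after integration by parts. Apart from the mass term we obtain $Ar^2(\cG\dot\zeta^2-\cF\zeta_z^2/A^2)$, where
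\be \cG=-\frac{\Delta}{2\Theta^2},\qquad \cF=\dot\xi+p\xi-f.\label{gf}\ee
The squared sound speed along the axis is
\be c_s^2=\frac{\cF}{2u\cG}.\label{cs}\ee
For $p=q$ and $k=0$, equations \eqref{ct} and \eqref{cs} reduce to the FRW expressions of \cite{kyy}. The kinetic terms of the modes considered here are positive when $\mu_\parallel<0$, $\mu_\perp<0$ and $\cG>0$.

\subsection{Master equation for $G_{5X}=0$}

Suppose that $a_3=0$ on $U$. Then $b_1$ depends only on $\phi$, and an integration by parts absorbs it into $b_0$. We write
$$a:=a_2,\qquad b:=b_0-b_{1\phi},\qquad b'=-a.$$
Both tensor speeds equal $c_T^2=-b/2ua$, and $\Theta=a_1'+2a'q$.

The time derivatives in \eqref{gf} can be eliminated with the background equations. The result involves the function
\be \chi:=a^2-ba'=-(ab)'\label{chi}\ee
and two polynomials in $(p,q)$,
$$D=d_0+d_1\sigma_1+d_2\sigma_2,\qquad W=w_0+w_1\sigma_1+w_2\sigma_2.$$
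Their coefficients depend only on $(\phi,u)$. With $\bar a=a_0-a_{1\phi}$, they are
\begin{align} d_0&=aa_0''-a'a_0'-\tfrac32a_1'^2, & w_0&=-a^2a_{0\phi}'+aa_\phi a_0'-\tfrac12ba_1'a_0'-\tfrac32a\bar aa_1',\nonumber\\
d_1&=aa_1''-3a'a_1', & w_1&=-a^2a_{1\phi}'+2aa_\phi a_1'-\tfrac12ba_1'^2-a\bar aa'-a^2a_0',\nonumber\\
d_2&=aa''-3a'^2, & w_2&=-a^2a_\phi'+3aa_\phi a'-\tfrac12ba_1'a'-\tfrac32a^2a_1'.\label{coeffs}\end{align}
Both polynomials are affine in $p$. We write $D=D_0+pD_p$, where
$$D_0=d_0+2d_1q+d_2q^2,\qquad D_p=d_1+2d_2q,$$
and in the same way $W=W_0+pW_p$. In the appendix we show that $\cG=2aD/\Theta^2$ and
\be c_s^2=\frac{\cN}{2uaD^2},\qquad \cN=\chi\left(ED_0+q\Theta D\right)+W_pD_0-D_pW_0.\label{master}\ee
The property of \eqref{master} that drives the classification is that $\cN$ is also affine in $p$, while the denominator is a square. Since $\der E/\der p=\Theta$,
\be \frac{\der\cN}{\der p}=\chi\Theta\left(d_0+3d_1q+3d_2q^2\right).\label{slope}\ee

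%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Bounds on the speeds: General analysis}\label{sec-general}

We start from a hypothesis that is weaker than \eqref{bounds}. Suppose that for each point of $U$ there is a finite number $M(\phi,X)$ such that
\be 0\leq c_\parallel^2,\ c_\perp^2,\ c_s^2\leq M(\phi,X)\quad\text{in all regular expanding states}.\label{hyp}\ee

\subsection{The quintic term}

Assume that $a_3\neq0$ at some point of $U$. The set of states with $p>-a_2/a_3>q$ and $p+2q>0$ is open and non-empty. By non-degeneracy it contains a regular state with $f\neq0$. In that state $\mu_\parallel\mu_\perp<0$, so that
$$c_\parallel^2c_\perp^2=\frac{f^2}{4u^2\mu_\parallel\mu_\perp}<0.$$
This contradicts \eqref{hyp}. Hence $a_3=0$ on $U$, and \eqref{master} applies. Non-degeneracy now says that, at each point of $U$, $ab\neq0$ and none of the polynomials $\Theta$, $D$, $\cN$ vanishes identically. The regular states are those with $\Theta D\neq0$.

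\subsection{Poles of the sound speed}\label{sec-poles}

Fix a point of $U$ and assume that $d_2\neq0$ there. For all large $q$ we have $\Theta\neq0$ and $D_p\neq0$, and $D$ vanishes at $p_*=-D_0/D_p$. At this zero
\be \sigma_1=p_*+2q=\frac{3d_2q^2-d_0}{d_1+2d_2q},\label{s1-pole}\ee
which is positive for large $q$. The nearby states, on either side of $p_*$, are therefore regular and expanding.

At fixed $q$, the function $c_s^2$ is an affine function of $p$ divided by $(p-p_*)^2$. It stays bounded as $p\to p_*$ only if that affine function is identically zero. This would have to happen for all large $q$, and the polynomial $\cN$ would vanish identically, contrary to non-degeneracy. We conclude that $d_2=0$.

\subsection{Large shear}\label{sec-shear}

Now $D=d_0+d_1\sigma_1$ with $(d_0,d_1)\neq(0,0)$. Take a line $\sigma_1=\text{const}>0$ on which $D\neq0$. Moving along it changes the shear at fixed expansion rate. All states on the line, except at most one, are regular, and $c_s^2$ is a polynomial in $q$ on it. By \eqref{hyp} this polynomial is constant.

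This holds for an interval of values of $\sigma_1$, so $\cN$ is a polynomial in $\sigma_1$ alone. Being affine in $p$, it has the form $\cN=n_0+n_1\sigma_1$. Equation \eqref{slope} gives
$$\chi\,\Theta(q)\,(d_0+3d_1q)=n_1\quad\text{for all }q.$$
If $d_1\neq0$, the left-hand side has positive degree in $q$ unless $\chi=0$. If $d_1=0$, then $D$ is constant and boundedness as $\sigma_1\to\infty$ requires $n_1=0$, so again $\chi=0$.

With $\chi=d_2=0$, the numerator in \eqref{master} is
\be \cN=w_1d_0-w_0d_1+w_2\left(2d_0q+3d_1q^2\right).\label{n-kgb}\ee
It is constant along our lines only if $w_2=0$. The point of $U$ was arbitrary, so we have shown that
\be \chi=0,\qquad w_2=0\qquad\text{on }U.\label{pde}\ee

\subsection{Integration of the conditions}\label{sec-int}

By \eqref{chi}, the first condition says that $ab$ depends only on $\phi$. Since $c_T^2>0$, we may write $ab=-C^2(\phi)$ with $C>0$. Then $(b^2)'=-2ab=2C^2$, so $b^2=C^2[2u-B(\phi)]$ for some function $B$. The overall sign of the action does not affect the speeds, and we choose it so that $b>0$. Thus
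\be b=C\hat N,\qquad a=-\frac{C}{\hat N},\qquad \hat N:=\sqrt{2u-B}=N\sqrt{1-2BX}>0.\label{ab}\ee

It follows that $a'=-a^3/C^2$ and $a_\phi'=3a'a_\phi/a-2a'C_\phi/C$. Using also $ba'=a^2$, we find from \eqref{coeffs} that
$$w_2=2a^2\left(\frac{C_\phi}{C}\,a'-a_1'\right).$$
The second condition in \eqref{pde} therefore gives $a_1=2\lambda a+\nu(\phi)$, where $\lambda=C_\phi/2C$ and $\nu$ is arbitrary.

Up to a total derivative, $\sqrt\gamma\,\nu\sigma_1$ equals $-\sqrt\gamma\,\nu_\phi$. Define $\tilde\gamma_{ij}=C\gamma_{ij}$ and $\tilde N=\sqrt C\,\hat N$, and keep the shift $n^i$. These are the spatial metric, lapse and shift of the metric $\tilde g_{\mu\nu}$ in \eqref{einstein}. We have $\tilde K^i_{\ j}=K^i_{\ j}+\lambda\delta^i_j$, and hence $\tilde\sigma_2=\sigma_2+2\lambda\sigma_1+3\lambda^2$. The Lagrangian density becomes
\be \sqrt{\tilde\gamma}\left(-\frac{\tilde\sigma_2}{\tilde N}+\frac{\tilde N}{2}\,{}^{(3)}\!\tilde R+\tilde NP\right),\qquad P:=\frac{a_0-3\lambda^2a-\nu_\phi}{C^2\hat N}.\label{adm-e}\ee
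Here $P$ is a function of $\phi$ and $\tilde X=1/2\tilde N^2$. This is the $3+1$ form of the action \eqref{einstein}.

\subsection{The converse}

In the uniform-field gauge the map $g_{\mu\nu}\to\tilde g_{\mu\nu}$ is an invertible algebraic change of variables. The wave fronts of \eqref{einstein} are therefore those of general relativity with k-essence. On any solution, with or without symmetry, the two tensor modes follow the null cone of $\tilde g_{\mu\nu}$. The scalar mode follows the cone of the inverse acoustic metric \cite{garriga, bmv}
\be Z^{\mu\nu}=P_{\tilde X}\tilde g^{\mu\nu}-P_{\tilde X\tilde X}\tilde\nabla^\mu\phi\tilde\nabla^\nu\phi.\label{acoustic}\ee
Both cones are isotropic in the rest frame of $\phi$. The squared speeds in that frame, measured with $g_{\mu\nu}$, are
\be \Lambda_T=1-2BX,\qquad \Lambda_s=\Lambda_T\frac{P_{\tilde X}}{\cK},\qquad \cK:=P_{\tilde X}+2\tilde XP_{\tilde X\tilde X}.\label{lambdas}\ee
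For these theories $D=-2C^3\tilde X\cK/\hat N^4$, and non-degeneracy means $\cK P_{\tilde X}\neq0$. The speeds \eqref{lambdas} depend only on $(\phi,X)$. If the bounds hold on the test backgrounds, they therefore hold on every solution. We have proved our main result.

\begin{theorem}\label{thm1} For a Horndeski theory that is non-degenerate on a rectangle $U$ with $X>0$, the following statements are equivalent.
\begin{itemize}
\item[(i)] The speeds \eqref{ct} and \eqref{cs} obey the bounds \eqref{bounds} on all regular expanding vacuum solutions of the form \eqref{metric}.
\item[(ii)] All modes obey the bounds, in all directions, on all vacuum solutions.
\item[(iii)] The action has the form \eqref{einstein} on $U$, with $B\geq0$ and $0<\Lambda_s\leq1$.
\end{itemize}
Moreover, the weaker hypothesis \eqref{hyp} already implies that the action has the form \eqref{einstein}.\end{theorem}

For $G_{5X}=0$ and $c_T^2>0$ the proof gives more. Sections \ref{sec-poles} and \ref{sec-shear} use only the boundedness of $|c_s^2|$. They remain valid if we keep only the states with one sign of $D$, provided that this sign occurs among the expanding states. So suppose that at each point of $U$ some expanding state has positive kinetic terms. Then either the action has the form \eqref{einstein}, or $c_s^2$ is unbounded, at some fixed $(\phi,X)$, among the expanding states with positive kinetic terms.

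%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Spacelike gradient and coupling to matter}\label{sec-ext}

\subsection{Spacelike gradient ($X<0$)}\label{sec-spacelike}

Equations \eqref{adm} and \eqref{lag} hold also for $u=1/4X<0$, with a Lorentzian $\gamma_{ij}$. To see this, note that the Gauss-Codazzi decomposition leading to \eqref{lag} uses the sign of the norm of $d\phi$, but not the signature of the slices. It can thus be applied to the metric $-g_{\mu\nu}$, in terms of which the action is again of the form \eqref{action}. Returning to $g_{\mu\nu}$ leaves $K^i_{\ j}$ unchanged and reverses the signs of $u$, $b_0$ and $b_1$. This preserves the two relations in \eqref{lag}.

The test backgrounds are now \eqref{metric} with $A^2dz^2$ replaced by $-A^2dz^2$. They are static, with spherical, planar or hyperbolic symmetry; $z$ is the time and $\phi$ is the radial coordinate. The background equations are unchanged, and in \eqref{l2-t}, \eqref{disp} and \eqref{l2-s} one replaces $A^2$ by $-A^2$. Since time and space are interchanged, the squared radial speeds are the reciprocals of $c_\parallel^2$ in \eqref{ct} and of \eqref{cs}. Non-degeneracy means, as before, that each point of $U$ has a regular state with $f\cF\neq0$.

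Assume that the bounds hold in all such states. Setting $\varpi_\phi=0$ in \eqref{disp}, we find the squared tangential speed $\mu_\parallel/\mu_\perp$. This is negative on an open set of states unless $a_3=0$. Hence $a_3=0$ on $U$, and the squared radial sound speed is
\be \frac{2uaD^2}{\cN}.\label{cs-static}\ee
Since $\cN$ is affine in $p$, this is unbounded as $p\to\infty$ at generic $q$, unless $d_1=d_2=0$. In that case $\cN=d_0[\chi(E+q\Theta)+w_1+2w_2q]$, and this polynomial must not change sign. Its slope in $p$ is $d_0\chi\Theta$, so $\chi=0$. Its slope in $q$ is then $2d_0w_2$, so $w_2=0$. We have recovered \eqref{pde}.

Positivity of the squared radial tensor speed, $-2ua/b$, now gives $ab=C^2(\phi)$. Up to the overall sign, $b=C\hat N$ and $a=C/\hat N$ with $\hat N=\sqrt{B-2u}$. The rest of section \ref{sec-int} is unchanged, except that $\tilde\sigma_2$ appears in \eqref{adm-e} with the opposite sign, as it should for timelike slices. The action is again \eqref{einstein}.

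Conversely, consider any solution of \eqref{einstein} with $X<0$ and an observer who moves within a surface of constant $\phi$. The cones of $\tilde g_{\mu\nu}$ and of \eqref{acoustic} give unit speed in the directions tangent to that surface. Along the gradient they give the squared speeds $1/\Lambda_T$ and $1/\Lambda_s$. This proves the following.

\begin{theorem}\label{thm2} A Horndeski theory that is non-degenerate on a rectangle $U$ with $X<0$ obeys the bounds on its static vacuum solutions with spherical, planar or hyperbolic symmetry if and only if it has the form \eqref{einstein} with $B\geq0$ and $\Lambda_s\geq1$. It then obeys them on all vacuum solutions.\end{theorem}

\subsection{Pressureless matter}\label{sec-matter}

We return to $X>0$ and take a theory that satisfies the conditions of Theorem \ref{thm1}. We assume that it has no ghosts in vacuum, so that the sign in \eqref{einstein} is positive, $\cK>0$ and $P_{\tilde X}>0$. Let us add dust of density $\rho$, minimally coupled to $g_{\mu\nu}=\tilde g_{\mu\nu}/C-B\der_\mu\phi\der_\nu\phi$. It is known that such a coupling makes the kinetic term of the scalar depend on the density \cite{zkm}.

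Varying $\phi$ at fixed $\tilde g_{\mu\nu}$ and using $\nabla_\mu T^{\mu\nu}=0$, we get
$$\sqrt{|\tilde g|}\,Z^{\mu\nu}\tilde\nabla_\mu\tilde\nabla_\nu\phi+\sqrt{|g|}\,BT^{\mu\nu}\nabla_\mu\nabla_\nu\phi+\ldots=0,$$
where the omitted terms contain no second derivatives of $\phi$ or of the metric. Up to terms of the same kind, $\nabla_\mu\nabla_\nu\phi=\Lambda_T\tilde\nabla_\mu\tilde\nabla_\nu\phi$. Also $\sqrt{|\tilde g|}=C^2\Lambda_T^{1/2}\sqrt{|g|}$. The Einstein equations for $\tilde g_{\mu\nu}$ contain no second derivatives of $\phi$, and neither they nor the scalar equation contain derivatives of the dust variables. The characteristic determinant therefore factorizes. For dust at rest with respect to $\phi$, the scalar factor gives
\be c_s^2=\frac{\Lambda_TP_{\tilde X}}{\cK-B\Lambda_T^{3/2}\rho/C}.\label{cs-dust}\ee

At given $(\phi,X)$ every $\rho>0$ occurs on an expanding FRW solution, because the Friedmann constraint can be solved for the spatial curvature. If $B>0$, then \eqref{cs-dust} tends to $+\infty$ as $\rho$ increases to $C\cK/(B\Lambda_T^{3/2})$, and it is negative at higher densities. If $B=0$ on $U$, the dust does not affect the scalar and tensor cones on any solution. We arrive at our third result.

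\begin{theorem}\label{thm3} A Horndeski theory that is non-degenerate and free of ghosts in vacuum, on a rectangle $U$ with $X>0$, obeys the bounds on all solutions with and without minimally coupled dust if and only if it has the form \eqref{einstein} with $B=0$ and $0<P_{\tilde X}\leq\cK$. Its Lagrangian is then $G_4(\phi)R+G_2(\phi,X)$, with $G_4=C/2$.\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Derivative coupling and cubic galileon}\label{sec-models}

\subsection{Non-minimal derivative coupling}

Up to a boundary term, \eqref{nmdc} has $G_2=\epsilon X-V$, $G_4=(1+\alpha X)/2$ and $G_3=G_5=0$. Following \cite{quiros} we put $x=\alpha X$ and $y=\alpha V$. We rescale the time coordinate by a constant so that $N=1$ at the instant considered. Then $p$ and $q$ are the usual Hubble rates, and
\begin{align*} &a=-(1-x),\qquad b=1+x,\qquad a'=1-3x,\qquad a''=-3(1-5x),\\
&a_0=\epsilon X-V,\qquad a_0'=-\epsilon X-V,\qquad a_0''=3\epsilon X+V,\qquad a_1=0.\end{align*}
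Equations \eqref{chi} and \eqref{coeffs} give $\chi=4x^2$ and
\be D=-2X(\epsilon+y)-12x^2\sigma_2,\qquad W=(1-x)^2\dot V+2X(1-x)\left[\epsilon(1-2x)+y\right]\sigma_1.\label{dw-nmdc}\ee
For $p=q$ and $k=0$, equation \eqref{master} reproduces the sound speed used in \cite{quiros}.

By \eqref{slope}, the theory is non-degenerate whenever $x\neq0,\pm1,1/3$. Since $d_2=-12x^2\neq0$, section \ref{sec-poles} shows that $c_s^2$ is unbounded on the expanding states at {\it every} such point, for any potential and either sign of the coupling.

We can also find the sign of the divergence. Take $\epsilon=0$ or $1$ and $V\geq0$, as in \cite{quiros}, and suppose that $x\neq0$, $x<1/3$ and $\epsilon+y>0$. On the curve $D=0$ the numerator in \eqref{master} is
\be \cN=-\frac83X^2(1-3x)(\epsilon+y)^2+24x^2(1-x)^2\dot Vq+16x^2X\left[\epsilon(5-15x+12x^2)+y(5-3x)\right]q^2.\label{n-nmdc}\ee
The first term is negative. For positive coupling the square bracket is positive, because $y\geq0$ and $5-15x+12x^2>0$ for all $x$. For negative coupling it is positive too, because it equals $(5-3x)(\epsilon+y)-12\epsilon x(1-x)$.

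By \eqref{s1-pole}, the curve $D=0$ lies in the expanding half-plane both for small negative $q$ and for large positive $q$. We approach it from the side $D<0$, where the kinetic terms are positive. Since $a<0$, we get $c_s^2\to+\infty$ in the first case and $c_s^2\to-\infty$ in the second. Thus arbitrarily fast propagation and an arbitrarily strong Laplacian instability both occur at the same values of $\phi$ and $X$.

\subsection{Cubic galileon}

Let $G_4=1/2$, $G_5=0$ and $G_3=\beta(\phi)X$ with $\beta\neq0$, and let $G_2(\phi,X)$ be arbitrary. Then $a=-1/N$, $b=N$ and $a_1=\beta/3N^3$. Hence $\chi=d_2=0$, $d_1=-2\beta/N^8$ and $w_2=2\beta/N^7$. By \eqref{n-kgb}, on each line of constant $\sigma_1$ with $D\neq0$,
\be c_s^2=\frac{12\beta^2}{N^{16}D^2}\,q^2+O(q).\label{cs-cubic}\ee
At fixed $\phi$, $X$ and expansion rate, shear makes the sound speed arbitrarily large, and it does not change the sign of the kinetic term. No choice of $G_2$, and in particular no potential, prevents this. As a check, for a spacelike gradient \eqref{cs-static} tends to $4/3$ when $p=0$ and $q\to\infty$. This is the known squared radial speed in the Vainshtein regime \cite{nrt}.

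The flat FRW solutions alone would not reveal the violation. Consider the Lagrangian
\be \frac R2+8X^3-\frac23X\Box\phi,\label{example}\ee
for which $a_0=N^{-5}$ and $\beta=2/3$. For $p=q$ and $k=0$, put $h=N^2q$. The constraint \eqref{constraint} is $3h^2-2h-5=0$, so that $h=5/3$ or $h=-1$. At $N=1$ the coefficients \eqref{coeffs} are
$$d_0=-\frac{92}{3},\qquad d_1=-\frac43,\qquad w_0=-\frac83,\qquad w_1=\frac{52}{9},\qquad w_2=\frac43.$$
The powers of $N$ cancel in \eqref{master}, and we obtain
$$c_s^2=\frac{305+138h+9h^2}{3(23+3h)^2}.$$
This equals $5/21$ on the first branch and $11/75$ on the second. On both branches $D<0$, so $\cG>0$, and $c_T^2=1$. The solutions with decreasing $\phi$ are the time reverses of these. Hence every flat FRW vacuum solution of \eqref{example} with $X>0$ is free of ghosts and obeys the bounds. The conjecture of \cite{quiros} would be false if it were restricted to the backgrounds used in that paper.

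%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion}\label{sec-disc}

The exceptional family in Theorems \ref{thm1} and \ref{thm2} contains theories with $G_{4X}\neq0$. For $C=1$ and constant $B>0$ one has $G_4=\sqrt{1-2BX}/2$, the quartic Dirac-Born-Infeld galileon \cite{derham, zkm}. With $P=\tilde X-V(\phi)$, all of its modes follow the null cone of $\tilde g_{\mu\nu}$, which lies within the light cone. So it is not true that every derivative coupling produces superluminal vacuum solutions. By Theorem \ref{thm3}, these theories fail only when matter is present. The model \eqref{nmdc} with $\alpha=-B$ keeps just the first two terms of the expansion of this $G_4$. Accordingly, its obstructions $\chi$ and $d_2$ are of second order in $x$.

The violations that we have found are not artifacts of the comoving frame. A negative $c^2$ for one observer may signal either a loss of hyperbolicity or a sound cone that has opened beyond that observer's time slices \cite{stv}. However, if all cones were real and contained in the light cone, every observer would find \eqref{bounds}.

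Because the bound $M$ in \eqref{hyp} may depend on $\phi$ and $X$, the classification reaches beyond the Horndeski class. Many degenerate higher-order theories are mapped to Horndeski theories by invertible transformations like the one in \eqref{einstein}, with $C$ and $B$ depending also on $X$ \cite{benachour}. Suppose that such a map preserves the signature and leads to a non-degenerate Horndeski theory with $X>0$. It preserves the form \eqref{metric} and the wave fronts, and it multiplies the squared speeds by a positive function of $(\phi,X)$. If the original theory obeys the bounds on all its vacuum solutions \eqref{metric}, its image satisfies \eqref{hyp}. The original theory is then also Einstein gravity with k-essence in other variables.

Two limitations should be kept in mind. First, the theorems do not cover $X=0$ or degenerate theories, such as those in which the scalar does not propagate or a speed vanishes identically. Second, they concern all solutions of the classical field equations. The violating solutions may have large shear and spatial curvature. Whether they lie below the cutoff of a given effective theory, or are reached from realistic initial data, depends on the model. Equations \eqref{ct}, \eqref{cs} and \eqref{master} locate them explicitly.

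%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusion}\label{sec-concl}

The failure of the bounds $0\leq c^2\leq1$, found in \cite{quiros} for the derivative coupling to the Einstein tensor, extends to the whole non-degenerate Horndeski class with one explicit family of exceptions. In vacuum the exceptions are Einstein gravity with k-essence, written in terms of a metric whose light cone contains both the tensor cone and the sound cone. This holds for timelike and for spacelike gradients of the scalar field. For a timelike gradient, the requirement that the bounds hold also with dust leaves only ghost-free Lagrangians of the form $G_4(\phi)R+G_2(\phi,X)$.

This proves the conjecture of \cite{quiros} in its correct form. The exceptional family must be removed, and solutions other than the flat isotropic ones must be admitted. The two-parameter family of homogeneous cosmologies \eqref{metric} is enough: a non-degenerate theory that obeys the bounds on its expanding members obeys them on every vacuum solution with the same range of $\phi$ and $X$.

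%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix: Derivation of the master equation}\label{app}

For $a_3=0$ we have $\ell=a_0+a_1\sigma_1+a\sigma_2+bk$, and
$$E=a_0'+a_1'\sigma_1+a'\sigma_2=ak,\qquad \Theta=a_1'+2a'q,\qquad 2\eta-\Theta=a_1'+2a'p,\qquad a\ell''=aE'-a'E.$$
The identity $\Theta(4\eta-\Theta)=3a_1'^2+4a_1'a'\sigma_1+4a'^2\sigma_2$ gives
\be 2a\ell''-4\eta\Theta+\Theta^2=2D.\label{2d}\ee
By \eqref{delta} and \eqref{gf}, $\Delta=-4aD$ and $\cG=2aD/\Theta^2$.

The Euler-Lagrange equations for $A$ and $r$, and the time derivative of the constraint (with $\dot k=-2qk$), are
\begin{align} \Theta\dot u+2a\dot q&=R_1:=\bar a-2a_\phi q-3aq^2+bk,\nonumber\\
\eta\dot u+a(\dot p+\dot q)&=R_2:=\bar a-a_\phi(p+q)-a(p^2+pq+q^2),\nonumber\\
\ell''\dot u+\Theta\dot p+2\eta\dot q&=R_3:=-E_\phi+(a_\phi-2aq)k.\label{feqs}\end{align}
In the combination $2aR_3-2\Theta R_2-(2\eta-\Theta)R_1$ the terms with $\dot p$ and $\dot q$ cancel, and by \eqref{2d} what remains is $2D\dot u$. To evaluate this combination we use
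\begin{align*} 2\Theta+(2\eta-\Theta)&=3a_1'+2a'\sigma_1,\\
\Theta(p+q)+(2\eta-\Theta)q&=a_1'\sigma_1+2a'\sigma_2,\\
2\Theta(p^2+pq+q^2)+3(2\eta-\Theta)q^2-4qE&=2pE-2a_0'\sigma_1-3a_1'\sigma_2.\end{align*}
They give
\begin{align*} 2D\dot u={}&-2aE_\phi+2a_\phi\left(E+a_1'\sigma_1+2a'\sigma_2\right)-\bar a\left(3a_1'+2a'\sigma_1\right)\\
&+a\left(2pE-2a_0'\sigma_1-3a_1'\sigma_2\right)-\frac ba\left(a_1'+2a'p\right)E.\end{align*}
Multiplying by $a/2$ and comparing with \eqref{chi} and \eqref{coeffs}, we find
\be aD\dot u=\chi pE+W.\label{udot}\ee

Next we differentiate $\xi=2a^2/\Theta$. We use $\dot a=a_\phi+a'\dot u$ and $\dot\Theta=\Theta_\phi+\Theta'\dot u+2a'\dot q$, and we eliminate $\dot q$ with the first equation in \eqref{feqs}. Since $a\Theta'-3a'\Theta=D_p$, the gradient coefficient $\cF=\dot\xi+p\xi-b$ satisfies
$$\frac{\Theta^2\cF}{2}=T-aD_p\dot u,\qquad T:=2aa_\phi\Theta-a^2\Theta_\phi-aa'R_1+a^2p\Theta-\frac b2\Theta^2.$$
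Substituting $k=E/a$ and $p\Theta=E-a_0'-2a_1'q-a'q^2$, and collecting powers of $q$, we get
$$T=\chi E+w_1+\left(2w_2+\chi a_1'\right)q+2\chi a'q^2=\chi(E+q\Theta)+W_p.$$
Finally, by \eqref{cs} and \eqref{udot},
$$c_s^2=\frac{T-aD_p\dot u}{2uaD}=\frac{\left[\chi(E+q\Theta)+W_p\right]D-D_p\left(\chi pE+W\right)}{2uaD^2}.$$
With $D-pD_p=D_0$ and $W_pD-D_pW=W_pD_0-D_pW_0$, this is \eqref{master}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
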